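\documentclass[10pt,a4paper]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\ri}{ri}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\df}{def}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Mon}{\mathrm{Mon}}
\newcommand{\bPi}{\boldsymbol{\Pi}}
\newcommand{\bSigma}{\boldsymbol{\Sigma}}

\begin{document}

\title[The exact complexity of {$C[0,1]$}]{The exact complexity of $C[0,1]$\\ and an effective Banach--Stone duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the index set of $C[0,1]$ among computable Banach spaces is $\Pi^0_4$-complete. Franklin, H\"olzl, Melnikov, Ng and Turetsky had obtained the upper bound $\Sigma^0_7$ and asked for the sharp one. Our proof rests on an effective Banach--Stone duality: for compact $K$, the Banach space $C(K)$ has a computable presentation if and only if $K$ has a computable Polish presentation, and for infinite $K$ the two index sets are $m$-equivalent. We also show that, for perfect $K$, recognizing $C(K)$ costs exactly one quantifier more than recognizing $K$ in the hyperspace of the Hilbert cube, and that the degree of categoricity of $C[0,1]$ is $\mathbf{0}''$.
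\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

By the Banach--Stone theorem, a compact space $K$ is determined by the linear isometry type of $C(K)$. The theorem does not say how hard it is to pass from one object to the other. We study this through three questions:
\begin{enumerate}
\item[(Q.1)] For which $K$ does the Banach space $C(K)$ have a computable presentation?
\item[(Q.2)] What is the exact complexity of recognizing $C[0,1]$, or any other $C(K)$, among Banach spaces?
\item[(Q.3)] How hard is it to compute an isometry between two presentations of $C[0,1]$?
\end{enumerate}
For $C[0,1]$, the last two questions were studied by Melnikov and Ng~\cite{MN}, by Brown~\cite{Bro}, and by Franklin, H\"olzl, Melnikov, Ng and Turetsky~\cite{FHMNT}. The last of these papers proves that the index set of $C[0,1]$ is $\Sigma^0_7$, conjectures that it is $\Pi^0_6$, and asks for the sharp bound. Our main result is that it is $\Pi^0_4$-complete. We reach this by first answering (Q.1) in a uniform way.

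Throughout, Banach spaces are real and separable, compact spaces are nonempty and metrizable, and $\cong$ denotes linear isometry. Formal definitions are in Section~\ref{sec:back}.

\subsection{Effective Banach--Stone duality}

A computable Polish presentation of $K$ is a dense sequence on which a complete compatible metric is computable. It is computably compact if one can also compute finite $2^{-n}$-covers. Bazhenov, Harrison-Trainor and Melnikov~\cite{BHM} answered (Q.1) for Stone spaces, where these two notions agree up to homeomorphism. Koh, Melnikov and Ng~\cite{KMN} showed that in general $C(K)$ can be computable although $K$ has no computably compact copy. Badaev et al.~\cite{BBGKM} asked whether a computable Polish presentation of a compact (or locally compact) $K$ suffices to make $C(K)$ computable. For compact $K$, we show that this is both sufficient and necessary.

Fix effective lists $(M_e)$ and $(X_e)$ of all partial computable Polish and Banach presentations. For a class $\mathcal K$ of compact spaces closed under homeomorphism, put
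\[
I_{\rm top}(\mathcal K)=\{e : \overline{M_e}\in\mathcal K\},\qquad
I_{\rm Ban}(\mathcal K)=\{e : \overline{X_e}\cong C(K)\text{ for some }K\in\mathcal K\}.
\]

\begin{theorem}\label{thm:dual}
A compact space $K$ has a computable Polish presentation if and only if $C(K)$ has a computable Banach presentation. Moreover, $I_{\rm Ban}(\mathcal K)\equiv_m I_{\rm top}(\mathcal K)$ for every class $\mathcal K$ of infinite compact spaces that is closed under homeomorphism.
\end{theorem}

The harder direction is from $K$ to $C(K)$, because a dense sequence only approximates the supremum of a function from below. We use a finite injury construction in which the functions built so far always take their values in a known polytope.

\subsection{Recognizing $C[0,1]$ and other spaces $C(K)$}

Besides its index set, a Banach space has an \emph{isometry class} in a Polish space of norms. C\'uth, Dole\v zal, Kurka and Rondo\v s~\cite{CDKR} recently determined the Borel complexity of the isometry class of $C(K)$ for every infinite countable compact $K$. They also showed that it is $\bPi^0_3$-complete for the Cantor set. They use a characterization of $C(K)$ that applies to zero-dimensional $K$. For the interval, the answer is one level higher.

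\begin{theorem}\label{thm:main}
The index set $\{e:\overline{X_e}\cong C[0,1]\}$ is $\Pi^0_4$-complete. The isometry class of $C[0,1]$ is $\bPi^0_4$-complete.
\end{theorem}

The topological counterpart, that being an arc is $\Pi^0_4$-complete for Polish presentations, is due to Harrison-Trainor and Haydar~\cite{HH}. Thus the new ingredient in Theorem~\ref{thm:main} is the duality. We include a short proof of their result, since we need its construction for (Q.3). They prove the same result for the circle, so the index set of $C(S^1)$ is $\Pi^0_4$-complete as well.

Continuum theory usually measures the \emph{homeomorphism class} of $K$, the set of its copies in the hyperspace of compact subsets of the Hilbert cube. For infinite countable $K$, this class has the same complexity as the isometry class of $C(K)$~\cite{CDKR}. For perfect $K$ there is a shift by one.

\begin{theorem}\label{thm:perfect}
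Let $K$ be a compact space without isolated points.
\begin{enumerate}
\item $C(K)$ has a computable Banach presentation if and only if $K$ has a $\mathbf 0'$-computably compact presentation.
\item For $2\le n<\omega$, the isometry class of $C(K)$ is $\bPi^0_{n+1}$ if and only if the homeomorphism class of $K$ is $\bPi^0_n$. For $n\geq3$ the same holds with $\bSigma$ in place of $\bPi$.
\end{enumerate}
\end{theorem}

For example, Camerlo, Darji and Marcone~\cite{CDM} proved that the homeomorphism class of every nondegenerate connected finite graph $G$ is $\bPi^0_3$-complete. Hence the isometry class of $C(G)$ is $\bPi^0_4$-complete.

Theorem~\ref{thm:perfect} depends on a jump inversion for compact spaces, Proposition~\ref{prop:jump}. This is the perfect case of a jump inversion conjectured in~\cite{HH}. Hoyrup, Kihara and Selivanov~\cite[Theorem 5.1]{HKS} obtained a low Polish presentation where we obtain a computable one.

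\subsection{Computing isometries}

The Banach space $C[0,1]$ is not computably categorical~\cite{MN}, but any two of its computable presentations are $\Delta^0_5$-isometric~\cite{FHMNT}. Brown~\cite{Bro} obtained $\Delta^0_3$ isometries for presentations in which some homeomorphism of $[0,1]$ is a computable vector. We remove this hypothesis and show that the resulting bound is optimal.

\begin{theorem}\label{thm:cat}
Between any two computable presentations of $C[0,1]$ there is a $\mathbf 0''$-computable surjective linear isometry. There is a computable presentation such that every linear isometry from it onto the standard one computes $\mathbf 0''$. Thus $C[0,1]$ has degree of categoricity $\mathbf 0''$.
\end{theorem}

Section~\ref{sec:back} collects the background. Sections~\ref{sec:dual}--\ref{sec:cat} prove the four theorems in order, and Section~\ref{sec:concl} discusses what remains open.

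\section{Background on presentations and convexity}\label{sec:back}

\subsection{Presentations}

A \emph{Polish presentation} $M$ is a pseudometric on $\omega$. Its completion is $\overline M$, and the images of the natural numbers are its \emph{special points}. Let $V$ be the $\mathbb Q$-vector space with basis $v_0,v_1,\ldots$. A \emph{Banach presentation} is a seminorm on $V$, and it presents the completion of $V$. A \emph{name} of a presentation lists, for every $k$, rationals within $2^{-k}$ of its values. A presentation is \emph{computable} if it has a computable name. This is uniformly equivalent to the definition in~\cite{FHMNT}: in one direction send $v_i$ to the $i$th special point, and in the other use $V$ as the dense set.

It is a $\Pi^0_2$ condition to be a total name of a presentation of an infinite Polish space, or of an infinite-dimensional Banach space. The constructions of Sections~\ref{sec:dual}--\ref{sec:perfect} relativize uniformly, and hence define continuous maps on names.

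We may assume that the special points of an infinite Polish space are pairwise distinct. Indeed, start a list with the first special point. At stage $s$ inspect the first $s$ special points in turn, and append a point if its distance to the list, computed to within $2^{-s}$, exceeds $2^{-s}$. The resulting list is dense and has no repetitions. An \emph{$\eta$-chain} is a finite sequence of special points in which consecutive distances are less than $\eta$.

\subsection{Isometry classes}

As in~\cite{CDKR}, let $\mathcal B\subseteq\mathbb R^V$ be the Polish space of those seminorms that extend to norms on the real span of the $v_i$. The isometry class of $X$ consists of the members of $\mathcal B$ that present $X$. From a name of an infinite-dimensional space one can compute a linearly independent subsequence of $(v_i)$ with dense span (the Effective Independence Lemma of~\cite{PR}). So a continuous reduction to names gives a continuous reduction to $\mathcal B$. Upper bounds transfer too.

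\begin{lemma}\label{lem:names}
Let $\Gamma$ be $\bPi^0_n$ or $\bSigma^0_n$, and let $A\subseteq\mathcal B$. If the set of names of members of $A$ is in $\Gamma$, then so is $A$.
\end{lemma}

\begin{proof}
Let $G$ consist of the pairs $(\mu,t)\in\mathcal B\times(0,1)$ with $2^k\mu(v)+t\notin\mathbb Z$ for all $k$ and $v$. On $G$, the numbers $2^{-k}\lfloor 2^k\mu(v)+t\rfloor$ form a name of $\mu$ that depends continuously on $(\mu,t)$. So some $A'\subseteq\mathcal B\times(0,1)$ in $\Gamma$ agrees with $A\times(0,1)$ on $G$. The section of $A'$ over $\mu$ is cocountable if $\mu\in A$, and countable otherwise. Now use that the quantifier ``for comeager many $t$'' preserves $\bPi^0_n$, while ``for nonmeager many $t$'' preserves $\bSigma^0_n$~\cite[22.22]{Kec}.
\end{proof}

\subsection{Convex sets}

We write $\ri P$ for the relative interior of a convex set $P$. Let $P'\subseteq\mathbb R^m\times\mathbb R^k$ be convex, with projection $P\subseteq\mathbb R^m$. By \cite[Theorems 6.6 and 6.8]{Roc},
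\begin{equation}\label{eq:ri}
(p,t)\in\ri P'\iff p\in\ri P\ \text{ and }\ t\in\ri\{t':(p,t')\in P'\}.
\end{equation}

Dual balls carry the weak$^*$ topology. We use three classical facts about them; see~\cite[V.8]{DS}. First, every vector attains its norm at an extreme point of the dual ball. Second, an extreme point of the ball that lies in the closed convex hull of a closed subset lies in that subset (Milman). Third, the extreme points of the dual ball of $C(K)$ are the functionals $\pm\delta_x$ with $x\in K$ (Arens and Kelley). In particular, these form a closed set.

\section{Proof of Theorem~\ref{thm:dual}}\label{sec:dual}

\subsection{From Banach spaces to Polish spaces}

Fix a presentation of a Banach space $X\ne0$. After rescaling we may assume that $\|v_i\|\le 2^{-i}$. The map $\varphi\mapsto(\varphi(v_i))_i$ identifies the dual ball $\Omega$ with a subset of the computably compact space $\prod_i[-2^{-i},2^{-i}]$, which we metrize by the supremum norm $\|\cdot\|_\infty$. This subset is $\Pi^0_1$, as it is defined by the inequalities $|\sum q_iy_i|\le\|\sum q_iv_i\|$ with rational $q_i$. Let $E$ be the closure of the set of extreme points of $\Omega$.

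\begin{lemma}\label{lem:overt}
One can uniformly compute a sequence $(\varphi_n)$ that is dense in $E$.
\end{lemma}

\begin{proof}
We claim that a basic open ball $U$ meets $E$ if and only if
\begin{equation}\label{eq:meet}
\text{there is $v\in V$ such that $\varphi(v)<\|v\|$ for all $\varphi\in\Omega\setminus U$.}
\end{equation}
If \eqref{eq:meet} holds, then an extreme point at which $v$ attains its norm lies in $U$. Conversely, if $U$ meets $E$, then it contains an extreme point $\psi$. By Milman's theorem, $\psi$ is outside the closed convex hull of $\Omega\setminus U$. By the Hahn--Banach theorem and the density of $V$, there is $v\in V$ with $\varphi(v)<\psi(v)\le\|v\|$ for all $\varphi\in\Omega\setminus U$.

For fixed $v$, condition \eqref{eq:meet} says that a $\Pi^0_1$ subset of a computably compact space is empty, which is $\Sigma^0_1$. So we can enumerate the basic balls that meet $E$. Inside each of them we compute a point of $E$ as the limit of a formally nested sequence of such balls.
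\end{proof}

The next lemma is a variant of the classical descriptions of $C(K)$ by extreme functionals, arranged so that its quantifiers are easy to count.

\begin{lemma}\label{lem:CK}
$X$ is isometric to some $C(K)$ if and only if both of the following hold:
\begin{enumerate}
\item there is $u\in V$ with $|\varphi_n(u)|\ge1$ for all $n$;
\item for all $u,v,w\in V$ and all $k$ there is $z\in V$ with $|\varphi_n(u)\varphi_n(v)\varphi_n(w)-\varphi_n(z)|\le2^{-k}$ for all $n$.
\end{enumerate}
In particular, this property is $\Pi^0_3$.
\end{lemma}

\begin{proof}
If $X=C(K)$, then each $\varphi_n$ has the form $\pm\delta_x$. Take $u$ close to the constant $2$ in (1), and $z$ close to $uvw$ in (2).

Conversely, regard $X$ as a closed subspace of $C(E)$ consisting of odd functions. By (2) it is closed under triple products, so it contains every monomial of odd degree in the $v_i$. The polynomials in the $v_i$ are dense in $C(E)$. Taking odd parts, we see that $X$ contains all odd continuous functions. By (1), $E$ is the disjoint union of the compact sets $K=\{\varphi\in E:\varphi(u)\ge1\}$ and $-K$. So restriction to $K$ is an isometry of $X$ onto $C(K)$.
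\end{proof}

The pseudometric $\min(\|\varphi_m-\varphi_n\|_\infty,\|\varphi_m+\varphi_n\|_\infty)$ presents the compact space $E/{\pm}$. If $X\cong C(K)$, this space is homeomorphic to $K$. To obtain an $m$-reduction, we must also deal with the other spaces $X$.

\begin{proposition}\label{prop:BtoP}
From a presentation of an infinite-dimensional Banach space $X$ one can uniformly compute a Polish presentation $M$ with the following properties. If $X\cong C(K)$, then $\overline M$ is homeomorphic to $K$. If $X$ is not isometric to any $C(K)$, then $\overline M$ is not compact.
\end{proposition}

\begin{proof}
The space $E/{\pm}$ is infinite. Let $d$ be its metric, and let $x_0,x_1,\ldots$ be distinct special points that are dense in it. By Lemma~\ref{lem:CK} and the usual normal form for $\Pi^0_3$ statements, we can compute rationals $w_j\in(0,1]$ such that $w_j\to0$ if and only if $X$ is isometric to some $C(K)$. For $j\ge1$ put
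\[
b_j(x)=\max\Big(0,\,1-\frac{d(x,x_j)}{\min_{i<j}d(x_i,x_j)}\Big),
\qquad
d'(x,y)=d(x,y)+\sup_j w_j|b_j(x)-b_j(y)|.
\]
Since $b_j(x_i)=0$ for $i<j$, the metric $d'$ is computable on special points. Let $M$ be this presentation. If $w_j\to0$, then $d'$ is a continuous metric on the compact space $E/{\pm}$, so it induces the same topology as $d$. Otherwise, the inequalities $d'(x_i,x_j)\ge w_j$ for $i<j$ show that $M$ is not totally bounded.
\end{proof}

\subsection{From Polish spaces to Banach spaces}

\begin{proposition}\label{prop:PtoB}
From a Polish presentation $M$ with distinct special points $x_0,x_1,\ldots$ one can uniformly compute a presentation of a Banach space $X$ with the following properties.
\begin{enumerate}
\item If $\overline M$ is compact, then $X\cong C(\overline M)$, and under this identification the values $v(x_k)$ are computable uniformly in $v\in V$ and $k$.
\item If $\overline M$ is not compact, then $X$ is not isometric to $C(L)$ for any compact $L$.
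\end{enumerate}
\end{proposition}

Informally, at stage $s$ we have seen only $F_s=\{x_0,\ldots,x_s\}$, and we declare the norm of each vector built so far to be its norm on $F_s$. To keep this promise, the values of our functions at any later point must be an average of their values on $F_s$. So we cannot add a desired function $g$ as it is, and we add a truncation of $g$ instead. If the truncation turns out to be far from $g$, we try again with a larger $s$. The error tends to zero provided that the list of functions we have to respect stays fixed. We therefore give failed attempts a lower priority, and redefine them away from $F_s$ when necessary.

\subsubsection*{Rational coordinates}
We first arrange to work with exact rational values. Let $c\colon[0,1]\to[0,1]$ be the Cantor function. By the effective Baire category theorem, compute $\lambda\in(\frac12,1)$ such that $\lambda\min(1,d(x_i,x_j))$ is outside the Cantor set whenever $i\ne j$. Put
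\[
e_i(x)=c\big(\lambda\min(1,d(x,x_i))\big).
\]
Each $e_i(x_j)$ is a rational that can be computed exactly. The map $x\mapsto(e_i(x))_i$ from $\overline M$ to $[0,1]^\omega$ is continuous and injective. Let $K$ be the closure of its image. Then $K$ is always compact, and it is homeomorphic to $\overline M$ if $\overline M$ is compact. We regard the $x_j$ as points of $K$, and the $e_i$ as the coordinate functions on $K$. Since $e_i(x_{j_k})\to0$ implies $d(x_{j_k},x_i)\to0$, the only zero of $e_i$ in $K$ is $x_i$.

Call $f\in C(K)$ \emph{explicit} if its values $f(x_j)$ are rational and are given by an algorithm. The set $\mathcal A$ of rational polynomials in the $e_i$ is dense in $C(K)$ and consists of explicit functions. Any rational values on $F_s$ can be effectively interpolated in $\mathcal A$, using the products $\prod_{i\le s,\,i\neq j}e_i$.

\subsubsection*{The extension lemma}

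\begin{definition}
A tuple $\Phi\colon K\to\mathbb R^m$ of continuous functions is \emph{$s$-tight} if
\[\Phi(K\setminus F_s)\subseteq\ri\conv\Phi(F_s).\]
\end{definition}

The empty tuple is $s$-tight. If $\Phi$ is $s$-tight, then $\conv\Phi(K)=\conv\Phi(F_s)$, so $\Phi$ is $t$-tight for all $t\ge s$. By \eqref{eq:ri}, its subtuples are $s$-tight as well.

\begin{lemma}\label{lem:ext}
Given $s$, an explicit $s$-tight tuple $\Phi$ and an explicit function $g$, one can compute an explicit function $h=\Ext_s(\Phi,g)$ such that $h=g$ on $F_s$ and $(\Phi,h)$ is $s$-tight. If $\Phi$ is $s_0$-tight and $\Phi$, $g$ are fixed, then $\Ext_s(\Phi,g)\to g$ uniformly on $K$ as $s\to\infty$.
\end{lemma}

\begin{proof}
Let $P=\conv\Phi(F_s)$ and $P'_s=\conv(\Phi,g)(F_s)$. For $p\in P$, the fibre of $P_s'$ over $p$ is an interval $J_s(p)\subseteq[-\|g\|,\|g\|]$. We can compute a finite system of rational linear inequalities that defines $P'_s$. Thus, on $P$, the left endpoint of $J_s(p)$ is a maximum of finitely many known rational affine functions, and the right endpoint is a minimum of such functions. Let $\hat g(x)$ be the point of $J_s(\Phi(x))$ nearest to $g(x)$, and let $m(x)$ be the midpoint of this interval. Put
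\[
\theta=2^{-s}\min_{i\le s}e_i,\qquad h=(1-\theta)\hat g+\theta m .
\]
Then $h$ is continuous and explicit. On $F_s$ we have $\theta=0$ and $\hat g=g$, so $h=g$. If $x\notin F_s$, then $\theta(x)>0$, so $h(x)\in\ri J_s(\Phi(x))$. Since also $\Phi(x)\in\ri P$, \eqref{eq:ri} gives $(\Phi,h)(x)\in\ri P'_s$.

For the last assertion let $s\ge s_0$. Then $P$ does not depend on $s$, and the intervals $J_s(p)$ increase with $s$. Hence the continuous functions $\Delta_s(x)=\operatorname{dist}\big(g(x),J_s(\Phi(x))\big)$ decrease with $s$. Moreover, $|h-g|\le\Delta_s+2^{1-s}\|g\|$. By Dini's theorem, it is enough to prove that $\Delta_s(x)\to0$ for each $x\in K$.

This is clear for $x\in F_{s_0}$. Otherwise $p=\Phi(x)\in\ri P$. Fix $\eta\in(0,1)$. If $x_j$ is close enough to $x$, then $|g(x_j)-g(x)|<\eta$ and
\[
q=p+\tfrac{1-\eta}{\eta}\big(p-\Phi(x_j)\big)\in P.
\]
Note that $p=(1-\eta)\Phi(x_j)+\eta q$. So for $s\ge\max(j,s_0)$ and $t\in J_s(q)$, we have $(1-\eta)g(x_j)+\eta t\in J_s(p)$. Therefore $\Delta_s(x)\le\eta+2\eta\|g\|$.
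\end{proof}

\subsubsection*{The construction}
Let $g_0,g_1,\ldots$ list $\mathcal A$, with each member appearing infinitely often. At the end of stage $s$ we have an explicit $s$-tight tuple $(f^s_j)_{j<2s}$. At stage $0$ this is the empty tuple. Requirement $R_i$ asks that one of our functions, its \emph{witness}, be within $2^{-i}$ of $g_i$. A witness is specified by its index $j$. We say that $R_i$ \emph{requires attention} at stage $s+1$ if one of the following holds:
\begin{enumerate}
\item[(a)] $R_i$ has never acted;
\item[(b)] its witness $f^s_j$ differs from $g_i$ by more than $2^{-i}$ at some point of $F_s$;
\item[(c)] $\min_{k\le t}e_k(x_{s+1})>2^{-i}$, where $t$ is the last stage at which $R_i$ acted.
\end{enumerate}
These conditions are decidable. At stage $s+1$ let $i\le s$ be least such that $R_i$ requires attention. Call an index $j$ \emph{protected} if $j<i$, or if $j$ is the index of the current witness of some $R_k$ with $k<i$. Let $\Phi$ be the tuple of the functions $f_j^s$ with protected indices. Now $R_i$ acts as follows.
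\begin{enumerate}
\item Since $\Phi$ is $s$-tight, there are probability measures $\mu$ on $F_s$ with $\int\Phi\,d\mu=\Phi(x_{s+1})$. By linear programming, find a rational one, $\mu_s$, that maximizes $\min(\mu\{x_0\},\mu\{x_1\})$.
\item Put $f_j^{s+1}=f_j^s$ for protected $j$. Let $f^{s+1}_{2s}=\Ext_{s+1}(\Phi,g_i)$ be the new witness of $R_i$.
\item For each unprotected $j<2s$, prescribe the values of $f_j^s$ on $F_s$ and the value $\int f_j^s\,d\mu_s$ at $x_{s+1}$. For $j=2s+1$, prescribe $0$ on $F_s$ and $1$ at $x_{s+1}$. Taking these indices one at a time, interpolate the prescribed values by some $g\in\mathcal A$ and put $f_j^{s+1}=\Ext_{s+1}(\Psi,g)$. Here $\Psi$ is the tuple of all functions already defined at stage $s+1$.
\end{enumerate}
By Lemma~\ref{lem:ext}, the new tuple is explicit and $(s+1)$-tight.

\subsubsection*{The verification}
For every $j<2s$, protected or not, we have
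\begin{equation}\label{eq:avg}
f_j^{s+1}=f_j^s\text{ on }F_s,\qquad f_j^{s+1}(x_{s+1})=\int f_j^s\,d\mu_s .
\end{equation}
So we may define $v_j(x_k)=f_j^s(x_k)$ for any $s\geq k$ with $2s>j$, and extend this linearly to $V$. Let $V_s$ be the span of the $v_j$ with $j<2s$. By \eqref{eq:avg} and induction,
\begin{equation}\label{eq:norm}
\|v\|:=\sup_k|v(x_k)|=\max_{k\le s}|v(x_k)|\qquad\text{for }v\in V_s .
\end{equation}
This is a computable seminorm on $V$. Let $X$ be the completion.

\begin{claim}\label{cl:least}
Suppose that $i$ is least such that $R_i$ acts infinitely often. Then, from some stage $s_0$ on, $R_i$ always acts with the same $s_0$-tight tuple $\Phi$, and (c) holds whenever it acts.
\end{claim}

\begin{proof}
Once the requirements $R_k$ with $k<i$ have stopped acting, the indices protected by $R_i$ are fixed, and every requirement that acts protects them. So $\Phi$ is fixed. By Lemma~\ref{lem:ext}, each sufficiently late witness of $R_i$ is within $2^{-i}$ of $g_i$ on all of $K$. It is protected until $R_i$ acts again. Hence (a) and (b) eventually fail forever.
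\end{proof}

\begin{claim}
If $\overline M$ is compact, then $X\cong C(K)$.
\end{claim}

\begin{proof}
In this case $\min_{k\le t}e_k\to0$ uniformly as $t\to\infty$. So (c) fails once $R_i$ has acted at a late enough stage. By Claim~\ref{cl:least}, every requirement acts only finitely often. The function $f_j^s$ can change only when some $R_i$ with $i\le j$ acts, so it is eventually a fixed $f_j\in C(K)$. Since the $x_k$ are dense, $v_j\mapsto f_j$ induces a linear isometric embedding of $X$ into $C(K)$. Each $R_i$ eventually stops requiring attention, so its final witness is within $2^{-i}$ of $g_i$ at every $x_k$. As $\mathcal A$ is dense in $C(K)$, the embedding is onto.
\end{proof}

\begin{claim}
If $\overline M$ is not compact, then the set of extreme points of the dual ball of $X$ is not closed.
\end{claim}

\begin{proof}
There is $\rho>0$ such that, for every $t$, infinitely many special points are at distance at least $\rho$ from $F_t$. If $2^{-i}<c(\lambda\min(1,\rho))$, then $R_i$ requires attention infinitely often. So some requirement acts infinitely often. Take $i$, $s_0\geq1$ and $\Phi$ as in Claim~\ref{cl:least}. There is an infinite set $S$ of numbers $s\ge s_0$ such that $R_i$ acts at stage $s+1$ and $x_{s+1}$ lies in the compact set
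\[
L=\{x\in K:\min_{k\le s_0}e_k(x)\ge2^{-i}\}.
\]
Since $L$ misses $F_{s_0}$, its image $\Phi(L)$ is a compact subset of $\ri P$, where $P=\conv\Phi(F_{s_0})$. Hence there is $\eta\in(0,\frac12)$ such that
\[
\frac{p-\eta\Phi(x_0)-\eta\Phi(x_1)}{1-2\eta}\in P\qquad\text{for all }p\in\Phi(L).
\]
By the choice of $\mu_s$, for every $s\in S$ it gives mass at least $\eta$ to each of $x_0$ and $x_1$.

Write $\delta_k$ for the functional $v\mapsto v(x_k)$ on $X$, and regard $\mu_s$ as a convex combination of these functionals. Choose an extreme point $\psi_s$ of the dual ball with $\psi_s(v_{2s+1})=\|v_{2s+1}\|=1$. By \eqref{eq:norm} and the Hahn--Banach theorem, on $V_{s+1}$ we have $\psi_s=\sum_{k\le s+1}a_k\delta_k$ with $\sum|a_k|\le1$. Evaluating at $v_{2s+1}$ gives $a_{s+1}=1$. So $\psi_s=\delta_{s+1}=\mu_s$ on $V_s$.

Let $\psi$ be the limit of a convergent subsequence of $(\psi_s)_{s\in S}$. The corresponding $\mu_s$ also converge to $\psi$. Therefore $\psi=\eta\delta_0+\eta\delta_1+(1-2\eta)\nu$ for some $\nu$ in the dual ball. Since $\delta_0(v_1)=0$ and $\delta_1(v_1)=1$, the point $\psi$ is not extreme.
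\end{proof}

This proves Proposition~\ref{prop:PtoB}.

\subsection{Completing the proof}
The first assertion of Theorem~\ref{thm:dual} is trivial for finite $K$. For infinite $K$ it follows from Propositions~\ref{prop:BtoP} and~\ref{prop:PtoB}. The hypothesis on the input in each proposition is $\Pi^0_2$, once repetitions are removed as in Section~\ref{sec:back}. By delaying the output, we can make it partial whenever this hypothesis fails. Since $C(K)$ determines $K$ up to homeomorphism, the two propositions then give $m$-reductions between $I_{\rm Ban}(\mathcal K)$ and $I_{\rm top}(\mathcal K)$, the same ones for every $\mathcal K$. \qed

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

By Section~\ref{sec:dual} and Lemma~\ref{lem:names}, it is enough to show that being an arc is a $\Pi^0_4$-complete property of Polish presentations, uniformly relative to every oracle. As noted above, this was first proved in~\cite{HH}.

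\begin{lemma}\label{lem:arc}
The statement that $\overline M$ is an arc is $\Pi^0_4$.
\end{lemma}

\begin{proof}
Consider the following conditions, where $x,y$ range over special points and $\varepsilon,\delta,\eta$ over positive rationals.
\begin{enumerate}
\item $M$ is totally bounded and has two points at positive distance.
\item For all $x$, $y$ and $\eta$, some $\eta$-chain joins $x$ to $y$.
\item For every $\varepsilon$ there is $\delta$ such that, whenever $d(x,y)<\delta$, for every $\eta$ some $\eta$-chain inside $B(x,\varepsilon)$ joins $x$ to $y$.
\item For every $\varepsilon$ there is a rational polynomial $g$ in the distances to special points such that $d(x,y)>\varepsilon$ implies $|g(x)-g(y)|\ge1$.
\end{enumerate}
They are $\Pi^0_3$, $\Pi^0_2$, $\Pi^0_4$ and $\Pi^0_3$, respectively. An arc satisfies all four; for (4), approximate a large multiple of an injective function.

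Conversely, in a compact space a Hausdorff limit of $\eta$-chains with $\eta\to0$ is connected. So (1)--(3) make $\overline M$ a nondegenerate locally connected continuum. Unless it is an arc, such a continuum contains a circle or a simple triod~\cite[Chapter VIII]{Nad}. By the intermediate value theorem, neither of these admits continuous real functions with arbitrarily small fibres. So (4) excludes both.
\end{proof}

For the lower bound we fold an arc back and forth. Only finitely many points of a fold have been enumerated at any stage, so the fold can later be absorbed into the graph of a single function.

\begin{lemma}\label{lem:zig}
From a function $a\colon\omega\to\omega$ one can uniformly enumerate a set of rational points of $[0,1]^2$ whose closure $Z$ has the following properties.
\begin{enumerate}
\item If $\liminf_s a(s)=n<\infty$, then $Z$ is an arc from $(0,0)$ to $(1,1)$. It consists of the graphs of $2n+1$ continuous functions on $[0,1]$, traversed alternately rightwards and leftwards.
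\item If $a(s)\to\infty$, then $Z$ contains infinitely many disjoint arcs of diameter at least $1$.
\end{enumerate}
\end{lemma}

\begin{proof}
A \emph{zigzag} is a sequence $f_0\le\dots\le f_m$ of continuous functions from $[0,1]$ to $[0,1]$, with $m$ even and $f_0(0)=0$, such that $f_j-f_{j-1}$ vanishes exactly at $1$ for odd $j$ and exactly at $0$ for even $j>0$. The union of the graphs is an arc from $(0,0)$ to $(1,f_m(1))$.

At stage $s$ we have a zigzag of rational piecewise linear functions with $f_m\le f_m(1)=1-2^{-s}$. We also have a finite $2^{-s}$-dense subset $D_s$ of its arc $Z_s$. The points of $D_s$ are rational, and their first coordinates are distinct and lie in $(0,1)$. We start with the single function $f_0=0$ and $D_0=\{(\frac12,0)\}$.

At stage $s+1$ let $k_s=\min(2a(s),m)$. Choose a rational piecewise linear $f$ with $f_{k_s}\le f\le f_m$, $f(0)=f_{k_s}(0)$ and $f(1)=f_m(1)$, whose graph contains all points of $D_s$ that lie on the graphs of $f_{k_s},\ldots,f_m$. To find $f$, interpolate these values and truncate between $f_{k_s}$ and $f_m$. The new zigzag is
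\[
f_0,\ \ldots,\ f_{k_s-1},\quad f,\quad f+2^{-s-1}(1-x),\quad f+2^{-s-1}.
\]
Its arc contains $D_s$, and we enlarge $D_s$ to a suitable $D_{s+1}$.

The closure $Z$ of $\bigcup_s D_s$ is the Hausdorff limit of the $Z_s$. Since $k_{s+1}=\min(2a(s+1),k_s+2)$, we have $\liminf k_s=2\liminf a(s)$. If this is infinite, then each $f_j$ is eventually fixed, and the final graphs of $f_0,f_2,\ldots$ give (2).

Suppose instead that $\liminf k_s=2n$. Then $f_0,\ldots,f_{2n-1}$ and $f_{2n}(0)$ are eventually fixed. Let $f$ be chosen at a late stage $s+1$ with $k_s=2n$. From then on, all $f_j$ with $j\ge2n$ lie between $f$ and $f+2^{-s}$. There are infinitely many such $s$, so these functions converge uniformly to a single continuous $f_\infty$. Now $(f_0,\ldots,f_{2n-1},f_\infty)$ is a zigzag with $f_\infty(1)=1$, and $Z$ is its arc.
\end{proof}

Given a sequence $\vec a=(a_e)_{e\in\omega}$ of functions, place a scaled copy of the set built from $a_e$ in the square $[1-2^{-e},1-2^{-e-1}]^2$. Let $K(\vec a)$ be the closure of the union of these copies. It has a Polish presentation that is uniformly computable in $\vec a$. If $\liminf_s a_e(s)<\infty$ for all $e$, then $K(\vec a)$ is an arc. Otherwise it is not, since disjoint subarcs of an arc have diameters tending to zero.

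Every $\Sigma^0_3$ statement can be uniformly written as $\exists n\,\exists^\infty s\,R(n,s)$ with $R$ computable, and hence as $\liminf_s a(s)<\infty$ with $a$ computable. So every $\Pi^0_4$ statement is uniformly equivalent to one of the form ``$K(\vec a)$ is an arc''. By Proposition~\ref{prop:PtoB} we can compute a presentation of $C(K(\vec a))$, and this space is isometric to $C[0,1]$ exactly when the statement holds. This completes the proof of Theorem~\ref{thm:main}. \qed

\section{Proof of Theorem~\ref{thm:perfect}}\label{sec:perfect}

We realize the Hilbert cube as the convex set $Q=\prod_{i\geq 0}[0,2^{-i}]$ with the supremum norm. Its \emph{rational points} are the finitely supported ones with rational coordinates. Fix a uniformly computable dense sequence in $C(Q,Q)$ that contains the zero map, and call its members \emph{rational maps}. We write $N(A,\varepsilon)$ and $N[A,\varepsilon]$ for the open and closed $\varepsilon$-neighbourhoods of $A$ in $Q$, and $d_H$ for the Hausdorff metric.

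\subsection{Jump inversion}

\begin{proposition}\label{prop:jump}
Let $K\subseteq Q$ be compact and without isolated points. Suppose that $\mathbf 0'$ computes, for each $k$, a finite set of rational points within Hausdorff distance $2^{-k}$ of $K$. Then one can uniformly enumerate a set $D$ of rational points whose closure is homeomorphic to $K$.
\end{proposition}

The idea is to approximate an embedding of $K$, and to bend it through the points that were enumerated because of wrong guesses about $\mathbf 0'$. The danger is that each correction asks a new question of $\mathbf 0'$, so that the guesses never settle. We avoid this by splitting each step in two. The oracle chooses a plan that does not depend on the enumerated points, and the plan is then carried out without the oracle.

A \emph{condition} is a tuple $c=(h,\tau,B,\varepsilon)$, where $h$ is a rational map, $B$ is a nonempty finite set of rational points, and $\tau,\varepsilon$ are positive rationals such that, for all $x,y\in Q$,
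\begin{equation}\label{eq:cond}
\|x-y\|\ge\tau\ \Longrightarrow\ \|h(x)-h(y)\|>12\varepsilon .
\end{equation}
A \emph{plan} for $c$ is a triple $(r,\tau',A)$, where $r$ is a rational map, $\tau'<\tau/2$ is a positive rational, and $A$ is a nonempty finite set of rational points. Writing $g=h\circ r$, we require:
\begin{enumerate}
\item[(P1)] $\|r-\id\|<3\tau$;
\item[(P2)] $\|x-y\|\le3\tau'$ implies $\|g(x)-g(y)\|<\varepsilon/4$;
\item[(P3)] $d_H(g(A),B)<\varepsilon/2$.
\end{enumerate}
The plan is \emph{correct} if $d_H(A,K)<\tau'$. A condition $c'=(h',\tau',B',\varepsilon')$, with the same $\tau'$, \emph{follows} the plan if:
\begin{enumerate}
\item[(F1)] $\|h'-g\|<2\varepsilon$ and $\varepsilon'<\varepsilon/2$;
\item[(F2)] $B'\subseteq N(B,\varepsilon-\varepsilon')$;
\item[(F3)] $d_H\big(h'(N[A,\tau']),B'\big)<\varepsilon'/2$.
\end{enumerate}
Correctness is $\Sigma^0_1(\mathbf 0')$. The other notions are $\Sigma^0_1$, because $Q$ is computably compact.

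\begin{claim}\label{cl:follow}
Given a plan for $c$, correct or not, and a nonempty finite set $D\subseteq N(B,\varepsilon)$ of rational points, some condition $c'$ with $D\subseteq B'$ follows the plan.
\end{claim}

\begin{proof}
Put $U=N[A,\tau']$. By (P2) and (P3), $g(U)\subseteq N(B,\varepsilon)$. For each $p\in D$ choose $b\in B$ with $\|p-b\|<\varepsilon$, then $a\in A$ with $\|g(a)-b\|<\varepsilon/2$, and then $z_p\in N(a,\tau')$. Make the points $z_p$ distinct, and take disjoint small balls around them inside the respective sets $N(a,\tau')$. On the ball around $z_p$ replace $g$ by $(1-\beta)g+\beta p$, where $\beta\colon Q\to[0,1]$ is continuous, is supported in that ball, and has $\beta(z_p)=1$. The old and new values on that ball lie in the convex set $N(b,\varepsilon)$. So the new map $\tilde g$ satisfies
\[
\|\tilde g-g\|<2\varepsilon,\qquad \tilde g(U)\subseteq N(B,\varepsilon),\qquad \tilde g(z_p)=p\quad(p\in D).
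\]

Let $\rho(x)$ be the distance from $x$ to $\{z_p:p\in D\}$. Replace coordinate $k$ of $\tilde g(x)$ by $2^{-k}\rho(x)$, and coordinate $k+1+i$ by $2^{-k-1}\rho(x)x_i$ for every $i\ge0$. If $k$ is large, the three displayed properties persist. The map $\tilde g$ is now injective: the new coordinates determine $x$ unless $x$ is some $z_p$, and the points $z_p$ have distinct images.

By compactness, for a small rational $\varepsilon'<\varepsilon/2$ the map $\tilde g$ satisfies \eqref{eq:cond} with $\tau'$ and $\varepsilon'$, and $\tilde g(U)\subseteq N(B,\varepsilon-2\varepsilon')$. As $D\subseteq\tilde g(U)$, there is a finite set $B'\supseteq D$ of rational points with $d_H(\tilde g(U),B')<\varepsilon'/2$. Take for $h'$ a rational map close enough to $\tilde g$.
\end{proof}

\begin{claim}\label{cl:correct}
A condition $c'$ that follows a correct plan has a correct plan.
\end{claim}

\begin{proof}
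Again put $U=N[A,\tau']$. By correctness, $K\subseteq U$ and $K$ meets $N(a,\tau')$ for each $a\in A$. These intersections are infinite, since $K$ has no isolated points. For each $b\in B'$, use (F3) to choose $a\in A$ and $u_b\in N[a,\tau']$ with $\|h'(u_b)-b\|<\varepsilon'/2$. Choose distinct points $z_b\in K\cap N(a,\tau')$.

Modify the identity near the points $z_b$ by convex interpolation, as in the previous proof. We get a map $r'$ with $r'(z_b)=u_b$, $r'(U)\subseteq U$ and $\|r'-\id\|\le2\tau'$. By (F3), $d_H(h'(r'(K)),B')<\varepsilon'/2$. This inequality and $\|r'-\id\|<3\tau'$ persist when $r'$ is replaced by a close rational map. Now choose $\tau''<\tau'/2$ small enough for (P2), and then $A'$ close enough to $K$ for (P3) and correctness. Then $(r',\tau'',A')$ is a correct plan for $c'$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:jump}]
Let $\sigma(c)$ be the first correct plan for $c$ found by a $\mathbf 0'$-computable search. Fix a computable approximation $\sigma_s(c)$ that is always either undefined or a plan for $c$, and that eventually equals $\sigma(c)$ whenever the latter exists.

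We maintain a sequence $c_0,\pi_0,c_1,\ldots,\pi_{m-1},c_m$, where $c_n=(h_n,\tau_n,B_n,\varepsilon_n)$, $\pi_n$ is a plan for $c_n$, and $c_{n+1}$ follows $\pi_n$. The finite set $D$ enumerated so far is contained in $N(B_m,\varepsilon_m)$. By (F2) it is then contained in $N(B_n,\varepsilon_n)$ for every $n\le m$. We start with $D=\{0\}$ and $c_0=(0,3,\{0\},1)$. As $Q$ has diameter $1$, this is a condition, and it has a correct plan.

At stage $s$ let $n$ be least such that $n=m$ or $\sigma_s(c_n)\ne\pi_n$. Delete everything after $c_n$. If $\sigma_s(c_n)$ is defined, make it $\pi_n$. Then search for a condition $c_{n+1}$ that follows $\pi_n$ and has $D\subseteq B_{n+1}$, and enumerate $B_{n+1}$ into $D$. The search halts by Claim~\ref{cl:follow}.

By induction and Claim~\ref{cl:correct}, each $c_n$ and each $\pi_n$ is eventually fixed, and the final $\pi_n$ is correct. From now on we refer to the final values. Let $r_n$ be the map in $\pi_n$, and put $g_n=h_n\circ r_n$. By (F1), (P1) and (P2),
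\[
\|g_{n+1}-g_n\|\le\|h_{n+1}-g_n\|+\|g_n\circ r_{n+1}-g_n\|<3\varepsilon_n .
\]
So the $g_n$ converge uniformly to a map $g$ with $\|g-g_n\|\le6\varepsilon_n$. If $\|x-y\|\ge7\tau_n$, then $\|r_n(x)-r_n(y)\|\ge\tau_n$. By \eqref{eq:cond}, $\|g_n(x)-g_n(y)\|>12\varepsilon_n$, and so $g(x)\ne g(y)$. Since $\tau_n\to0$, the map $g$ is injective.

Finally, $B_n\subseteq D\subseteq N(B_n,\varepsilon_n)$ for every $n$. Correctness, (P2) and (P3) give $d_H(g_n(K),B_n)<\varepsilon_n$. Hence $\overline D=g(K)$.
\end{proof}

\begin{remark}
In~\cite{HH} this jump inversion is conjectured for all uncountable compact spaces, but uncountability is not enough. Feiner~\cite{Fei} built a $\Delta^0_2$ Boolean algebra with no computable copy. Its Stone space is uncountable and $\mathbf 0'$-computably compact. By the effective Stone duality of~\cite{HMN}, it has no computable Polish presentation.
\end{remark}

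\subsection{Completing the proof}

A compact space with special points $x_i$ embeds in $Q$ by $x\mapsto(2^{-i}\min(1,d(x,x_i)))_i$. If the presentation is $\mathbf 0'$-computably compact and the space is perfect, then the image satisfies the hypothesis of Proposition~\ref{prop:jump}. Conversely, every computable Polish presentation of a compact space is $\mathbf 0'$-computably compact. Together with Theorem~\ref{thm:dual}, this proves (1).

For (2), let $H$ be the homeomorphism class of $K$, and let $I$ be the isometry class of $C(K)$. Given a name of a Banach space, embed the space $E/{\pm}$ of Section~\ref{sec:dual} in $Q$ as above. The image is the Hausdorff limit of the images of the first $s$ special points, so it is a Baire class~$1$ function of the name. The name presents $C(K)$ if and only if this image is in $H$ and the $\Pi^0_3$ condition of Lemma~\ref{lem:CK} holds. So if $H$ is $\bPi^0_n$ with $n\geq2$, then $I$ is $\bPi^0_{n+1}$ by Lemma~\ref{lem:names}.

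Conversely, suppose that $I$ is $\bPi^0_{n+1}$ but $H$ is not $\bPi^0_n$. The set $H$ is Borel, since a Borel choice of dense sequences reduces it to $I$ through Proposition~\ref{prop:PtoB}. The perfect sets form a $G_\delta$ subspace of the hyperspace, so $H$ is not $\bPi^0_n$ in that subspace either. By Wadge's theorem~\cite[22.10 and 24.20]{Kec}, every $\bSigma^0_n$ subset of $2^\omega$ reduces to $H$ by a continuous map whose values are perfect sets.

Take a $\Sigma^0_{n+1}$ set $S\subseteq2^\omega$ that is not $\bPi^0_{n+1}$. By Post's theorem, $S=\{z:z'\in S_0\}$ for some $\Sigma^0_n$ set $S_0$. Let $F$ reduce $S_0$ to $H$ as above, and let $w$ be an oracle that computes $F$. Then $F(z')$ is uniformly computable from $(z\oplus w)'$. By Propositions~\ref{prop:jump} and~\ref{prop:PtoB}, $z\oplus w$ uniformly computes a presentation of $C(F(z'))$. This is a continuous reduction of $S$ to $I$, a contradiction.

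For $n\ge3$, both arguments remain valid with $\bPi$ and $\bSigma$ exchanged. \qed

\section{Proof of Theorem~\ref{thm:cat}}\label{sec:cat}

As in~\cite{Bro,FHMNT}, we obtain an isometry by locating a strictly monotone function. The saving comes from a direct test for monotonicity. For a continuous function $f$ on a closed interval, define its \emph{defect} by
\[
\df(f)=\max_{x\le z\le y}\operatorname{dist}\big(f(z),\conv\{f(x),f(y)\}\big).
\]
It depends continuously on $f$. Let $\Mon\subseteq C[0,1]$ be the set of weakly monotone functions. The defect vanishes on $\Mon$.

\begin{lemma}\label{lem:def}
For every $f\in C[0,1]$ we have $\operatorname{dist}(f,\Mon)\le2\df(f)$.
\end{lemma}

\begin{proof}
Let $r=\df(f)$, and assume without loss of generality that $f(0)\le f(1)$. Then $f(0)\le f(y)+r$ for all $y$. So for $x\le y$ we have $f(x)\le\max(f(0),f(y))+r\le f(y)+2r$. Thus the monotone function $y\mapsto\max_{x\le y}f(x)$ is within $2r$ of $f$.
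\end{proof}

\subsection{The upper bound}

Let $X$ be a computable presentation of $C[0,1]$, and identify its vectors with functions, noneffectively. Fix $u\in V$ that is positive everywhere. Multiply each $\varphi_n$ of Lemma~\ref{lem:overt} by the sign of $\varphi_n(u)$. Then $\varphi_n=\delta_{x_n}$ for a dense sequence $(x_n)$ in $[0,1]$. The values $v(x_n)$ are uniformly computable, and the compatible metric $d(x,y)=\|\delta_x-\delta_y\|_\infty$ is computable on the $x_n$.

Given $v,w\in V$ and $k$, the oracle $\mathbf 0'$ can find $z\in V$ with $|z(x_n)-v(x_n)w(x_n)|\le2^{-k}$ for all $n$. So multiplication is $\mathbf 0'$-computable. In the same way, the constant function $1$ is $\mathbf 0'$-computable.

\begin{claim}
The basic open balls of $X$ that meet $\Mon$ can be enumerated by $\mathbf 0''$.
\end{claim}

\begin{proof}
Let $v\in V$, and let $r\geq0$ be rational. Then $\df(v)\le r$ if and only if, for all $m$, $n$ and rational $\eta>0$, there is an $\eta$-chain from $x_m$ to $x_n$ along which $v$ stays at distance less than $r+\eta$ from $\conv\{v(x_m),v(x_n)\}$. For the forward direction, take the chain between $x_m$ and $x_n$. For the converse, note that fine chains pass arbitrarily close to every point between $x_m$ and $x_n$.

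This condition is $\Pi^0_2$, so $\mathbf 0''$ computes $\df(v)$ uniformly in $v$. By Lemma~\ref{lem:def} and the continuity of the defect, a ball $B(v,r)$ meets $\Mon$ if and only if $\|v-w\|+2\df(w)<r$ for some $w\in V$.
\end{proof}

Call a basic ball $B(v,r)$ \emph{$k$-separating} if $|v(x_m)-v(x_n)|\ge3r$ whenever $d(x_m,x_n)>2^{-k}$. This is a $\Pi^0_1$ property. Every function in the closure of such a ball separates any two points whose $d$-distance exceeds $2^{-k}$. By compactness, a strictly monotone function lies in arbitrarily small $k$-separating balls, and such functions are dense in $\Mon$. Hence $\mathbf 0''$ can build a formally nested sequence of balls that meet $\Mon$, in which the $k$th ball is $k$-separating and has radius at most $2^{-k}$. Their limit is an injective $\mathbf 0''$-computable function $h\in X$.

The maximum and minimum of $h$ can be computed from the norms of $\|h\|\cdot1\pm h$. So, after rescaling, we may assume that $h$ is a homeomorphism of $[0,1]$. Then $f\mapsto f\circ h$ is a linear isometry from the standard presentation onto $X$. It is $\mathbf 0''$-computable on rational polynomials, because $h$, $1$ and multiplication are. Its inverse is $\mathbf 0''$-computable by a search. This proves the first assertion of the theorem.

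\subsection{The lower bound}

Let $a_e(s)=0$ if the c.e.\ set $W_e$ receives a new element at stage $s$, and let $a_e(s)=1$ otherwise. Then the space $K=K(\vec a)$ of Section~\ref{sec:main} is an arc. Its $e$th piece consists of one graph if $W_e$ is infinite, and of three graphs if $W_e$ is finite. List its special points without repetition, including the corners $p_e=(1-2^{-e},1-2^{-e})$. Let $X$ be the presentation of $C(K)$ given by Proposition~\ref{prop:PtoB}, and let $\pi\in C(K)$ be the first coordinate. Since evaluation at special points is computable, $\pi$ is a $\mathbf 0'$-computable vector of $X$, by the same search as above.

Suppose that $\mathbf d$ computes a linear isometry $T$ from $X$ onto the standard presentation. By the Banach--Stone theorem, $Tf=\pm f\circ\gamma$ for a homeomorphism $\gamma\colon[0,1]\to K$. We may assume that the sign is positive and that $\gamma(0)=(0,0)$. The vector $h=T^{-1}(\id)=\gamma^{-1}$ is $\mathbf d$-computable, and hence so are its values at special points, uniformly.

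The set $W_e$ is finite if and only if the $e$th piece contains special points $x,y$ with $\pi(x)<\pi(y)$ and $h(x)>h(y)$. So every $\Sigma^0_2$ set is c.e.\ in $\mathbf d$, and in particular $\mathbf d\ge\mathbf 0'$. It follows that $T\pi=\pi\circ\gamma$ is $\mathbf d$-computable. Thus $\mathbf d$ uniformly computes the defect of this function on the interval $[h(p_e),h(p_{e+1})]$. That defect is $0$ if $W_e$ is infinite, and $2^{-e-1}$ if $W_e$ is finite. Hence $\mathbf d\ge\mathbf 0''$. \qed

\section{Conclusion: Where the quantifiers come from}\label{sec:concl}

By Theorem~\ref{thm:dual}, the norm of $C(K)$ carries the same information about $K$, up to homeomorphism, as a dense sequence with its distances. This explains the answer to (Q.2). Recognizing that a Banach space has the form $C(K)$ takes three quantifiers. Among the conditions of Lemma~\ref{lem:arc}, only local connectedness takes a fourth, and Theorem~\ref{thm:main} shows that no other description of $C[0,1]$ can avoid it.

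Two questions about spaces with isolated points are not settled here. First, the isometry class of $C(K)$ has the same complexity as the homeomorphism class of $K$ when $K$ is infinite and countable~\cite{CDKR}, while Theorem~\ref{thm:perfect} gives a shift by one when $K$ is perfect. We do not know what happens for general $K$. Second, it is asked in~\cite{BHM} whether every $C(K)$ with a low presentation has a computable one. By the relativization of Theorem~\ref{thm:dual}, this is the question whether every low compact Polish space is homeomorphic to a computable one. Such a space is $\mathbf 0'$-computably compact, so Proposition~\ref{prop:jump} gives a positive answer when there are no isolated points.

\end{document}
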